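\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HD}{\mathcal{H}_{\mathrm{Dyn}}}

\begin{document}
\title{A Birkhoff theorem for canonical gauge theories of gravity\\[\medskipamount]
\large --- Torsion generated by spin-0 and spin-1 fields ---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical gauge theory of gravity fixes the coupling of matter to spacetime, but leaves
the Hamiltonian of the free gravitational field open. It has been concluded that, for every
choice of this Hamiltonian, Proca fields generate torsion whereas scalar and Maxwell fields
do not. We decide this question for the Coulomb field by solving the $\mathrm{O}(3)$-symmetric
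field equations for an \emph{arbitrary} nonlinear model. Under a regularity condition, which
holds at weak curvature in all models with an Einstein limit, every solution has an additional
Killing vector and follows from one first-order ordinary differential equation.
For analytic models there is a sharp alternative. Either (i) the Lagrangian is Einstein's in
this sector, up to the Euler term and terms divisible by the squared Ricci scalar, and the
solution is the torsion-free Reissner-Nordstr\"om field, or (ii) the Coulomb field carries
torsion for all but finitely many values of $M/|Q|^{3/2}$. The generic case is (ii), and it
includes the Riemann-squared Hamiltonian. For generic quadratic models we also drop the
symmetry. Away from one critical value of the Weyl curvature, a torsion-free Maxwell solution
is a product of Bertotti-Robinson type or a Kundt spacetime, and no boson star is torsion-free.
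\end{abstract}

\section{Introduction}

The canonical gauge formalism of Struckmeier et al.~\cite{I} treats the metric and the
connection as independent fields. It determines their interaction with matter, while the
Hamiltonian $\HD$ of the free gravitational field must be postulated. In a sequel~\cite{II},
these authors derived the sources furnished by spin-0 and spin-1 fields. Their conclusion,
stated for all $\HD$, distinguishes two cases:
\begin{itemize}
\item The Proca field acts through its canonical energy-momentum tensor and generates torsion.
\item Scalar and Maxwell fields act through the metric energy-momentum tensor and generate
no torsion.
\end{itemize}
The distinction rests on the presence or absence of a spin term in the equation for the
connection, as in Einstein-Cartan theory~\cite{hehl}. For a nonlinear model, however, that
equation also contains derivatives of the curvature. Zero spin then need not be compatible
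with zero torsion, and the question has to be decided on the solutions.

Partial answers are known. Spinless matter produces torsion in particular cosmological
models~\cite{minkevich,venn}. The Levi-Civita connection solves the connection equation for
\emph{all metrics} only for Lovelock Lagrangians~\cite{exirifard,dadhich}. For other
Lagrangians it does so on a subset of the metrics~\cite{borunda}, and the \emph{vacuum} part
of this subset has been studied for quadratic models~\cite{debney,obukhovhehl}.

The work closest to ours concerns Birkhoff's theorem. With torsion, it was proved for
families of quadratic Lagrangians in vacuum by Ramaswamy and Yasskin~\cite{ramaswamy},
Rauch and Nieh~\cite{rauch}, and, most generally, Obukhov~\cite{obukhov}. Krasnov and
Shtanov~\cite{krasnov} proved it for a chiral vacuum theory with a free function, which is
a different theory with a similar first-order structure. In the metric formalism the theorem
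singles out the quasi-topological Lagrangians~\cite{bueno}. Exact black holes with an
independent connection are known in Ricci-based Palatini theories~\cite{olmo} and in special
quadratic and cubic models with torsion~\cite{cembranos,bahamonde}. To our knowledge, there
has been no Birkhoff theorem for a general function of the Riemann-Cartan curvature, and no
criterion for the generation of torsion by a charge in such a model.

The present paper supplies both. Section~\ref{sec:feqs} recalls the field equations.
In Sect.~\ref{sec:O3} we solve them for a Maxwell source with $\mathrm{O}(3)$ symmetry and
arbitrary $\HD$, and we determine the analytic models in which the Coulomb field is
torsion-free. In Sect.~\ref{sec:nosym} the symmetry is dropped, and the Maxwell, Klein-Gordon
and Proca systems are treated in turn. The outcome is summarized in
Sect.~\ref{sec:conclusions}. Two longer calculations are given in the appendices.

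\section{The field equations for a general free Hamiltonian}\label{sec:feqs}

\subsection{Action functional}

Greek indices refer to an orthonormal coframe $e^\alpha$ of signature $(-+++)$, and $8\pi G=1$.
We take the metric-compatible case of Ref.~\cite{II}, in which $\HD$ depends only on the metric
and on the momentum $q$ of the connection $\omega^{\alpha\beta}$. The torsion is
$T^\alpha=De^\alpha$, and the curvature is
$R^{\alpha\beta}=\frac12R^{\alpha\beta}{}_{\gamma\delta}\,e^\gamma\wedge e^\delta$.
We write $\Rm$ for the curvature tensor and $R$ for the Ricci scalar.
For a regular Hamiltonian, elimination of $q$ from $-\frac12 q\cdot\Rm-\HD$ gives the action
\begin{equation}
\int\big[L(\Rm)+L_{\mathrm m}\big]\,\mathrm{vol},\qquad
P_{\alpha\beta}{}^{\gamma\delta}=\frac{\partial L}{\partial R^{\alpha\beta}{}_{\gamma\delta}}
=-\tfrac12\,q_{\alpha\beta}{}^{\gamma\delta}.
\end{equation}
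By a \emph{model} we mean any smooth $\mathrm{O}(1,3)$-invariant function $L$. This covers all
regular Hamiltonians built from $q$ and the metric, and also degenerate cases such as
$L=\frac12R$.

The matter Lagrangian of the $\mathrm{U}(1)$ system is
$L_{\mathrm m}=-\frac14F^2-|\nabla\phi|^2-m^2|\phi|^2$, where $F$ is the exterior derivative of
the potential and $\nabla\phi$ is gauge covariant. That of the Proca system is
$L_{\mathrm m}=-\frac14f^2-\frac12m^2a^2$, where $f_{\alpha\beta}=2\nabla_{[\alpha}a_{\beta]}$
contains the full connection.

\subsection{Energy-momentum and spin equations}

Variation of the coframe gives the algebraic equation
\begin{equation}\label{eq:em}
2P_{\gamma\delta}{}^{\alpha\epsilon}R^{\gamma\delta}{}_{\beta\epsilon}-L\,\delta^\alpha_\beta
=\theta^\alpha{}_\beta .
\end{equation}
Here $\theta$ is the canonical tensor for the Proca system and the metric tensor of energy and
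momentum for the $\mathrm{U}(1)$ system, in agreement with Ref.~\cite{II}.

The variation of $L\,\mathrm{vol}$ with respect to the connection is a constant multiple of
$\epsilon_{\alpha\beta\gamma\delta}\,D\delta\omega^{\alpha\beta}\wedge B^{\gamma\delta}$, with
\begin{equation}\label{eq:B}
B^{\alpha\beta}=\tfrac12\,\delta^{\alpha\beta\mu\nu}_{\gamma\delta\rho\sigma}\,
P_{\mu\nu}{}^{\rho\sigma}\,e^\gamma\wedge e^\delta .
\end{equation}
For the $\mathrm{U}(1)$ system the spin equation is therefore
\begin{equation}\label{eq:spin}
DB^{\alpha\beta}=0 .
\end{equation}
If $L=\frac12R$, then $B^{\alpha\beta}=e^\alpha\wedge e^\beta$, and the torsion vanishes.
In general, $B^{\alpha\beta}$ depends on the curvature, which Eq.~\eqref{eq:em} ties to the
matter fields.

\subsection{Models with an Einstein limit}

A model has an \emph{Einstein limit} if $L=\frac12R+O(|\Rm|^2)$. Norms refer to frame components,
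and \emph{weak curvature} means that $|\Rm|$ lies below a bound depending only on $L$.

The curvature has six irreducible parts. Three of them vanish for zero torsion. The others are
the Weyl tensor $W$, the trace-free symmetric Ricci tensor $S$, and $R$. The Euler density $E$
is a total derivative, so it contributes to no field equation. It equals
$W^2-2S^2+\frac16R^2$ when the first three parts vanish. Hence the quadratic part of any model is
\begin{equation}\label{eq:L2}
L_2=\tfrac12\ell\,S_{\alpha\beta}S^{\alpha\beta}+\zeta R^2+cE+\dots,
\end{equation}
where the omitted terms are quadratic in those three parts.

\section{System with O(3) symmetry}\label{sec:O3}

\subsection{Reduced field equations}

Let $a,b\in\{0,1\}$ and $i,j\in\{2,3\}$. Let $\vartheta^i$ be a coframe of the unit sphere, with
Levi-Civita connection $\omega^i{}_j$. The general configuration invariant under rotations and
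reflections is~\cite{obukhov}
\begin{equation}
e^a,\qquad e^i=r\,\vartheta^i,\qquad \omega^a{}_b,\qquad \omega^i{}_a=v_a\vartheta^i .
\end{equation}
The fields $e^a$, $\omega^a{}_b$, $r>0$ and $v_a$ live on the two-dimensional space of orbits
and may depend on time. On such fields, $D$ is formed with $\omega^a{}_b$.
With $v=v_ae^a$, the torsion and the curvature are
\begin{gather}
T^a=De^a,\qquad T^i=r^{-1}(\dd r-v)\wedge e^i,\label{eq:tors}\\
R^{ab}=K\,e^a\wedge e^b,\qquad R^{ij}=N\,e^i\wedge e^j,\qquad
R^{ai}=\Mm^a{}_b\,e^b\wedge e^i,\label{eq:curv}
\end{gather}
where
\begin{equation}\label{eq:geom}
r^2N=1-v^av_a,\qquad Dv^a=-x^a,\qquad x^a=r\,\Mm^a{}_b\,e^b .
\end{equation}
Thus $L$ becomes a function of $K$, $N$ and the $2\times2$ matrix $\Mm$. We define
\begin{equation}
p=\frac{\partial L}{\partial K},\qquad k=\frac{\partial L}{\partial N},\qquad
\Pm^b{}_a=\frac{\partial L}{\partial\Mm^a{}_b},\qquad
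y^a=\frac r2\,(\one\tr\Pm-\Pm)^a{}_b\,e^b .
\end{equation}

Maxwell's equations do not contain the connection. Their spherical solution has
$\theta^a{}_b=-\rho\,\delta^a_b$ and $\theta^i{}_j=\rho\,\delta^i_j$ with $\rho=Q^2/r^4$, where
$Q^2$ is the sum of the squared electric and magnetic charges in geometric units.
As shown in Appendix~\ref{app:red}, Eqs.~\eqref{eq:em} and~\eqref{eq:spin} reduce to
\begin{gather}
\Pm\Mm=(L-Kp-\rho)\,\one,\qquad \tfrac12\tr(\Pm\Mm)=L-Nk+\rho,\label{eq:alg}\\
\dd(r^2p)=2v_ay^a,\qquad Dy^a=k\,v\wedge e^a .\label{eq:diff}
\end{gather}
Differentiation of Eq.~\eqref{eq:geom} gives two identities of the same form,
\begin{equation}\label{eq:bianchi}
\dd(r^2N)=2v_ax^a,\qquad Dx^a=K\,v\wedge e^a .
\end{equation}

\subsection{Birkhoff theorem and general solution}

The trace-free part of the first equation~\eqref{eq:alg} is solved by $\Mm=\mu\one$ in every
model, since Lorentz invariance then forces $\Pm$ to be a multiple of $\one$. We call this the
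\emph{isotropic branch}. On it,
\[
\Pm=2n\one,\qquad n=\tfrac14\,\partial L(K,N,\mu)/\partial\mu,\qquad
x^a=r\mu\,e^a,\qquad y^a=rn\,e^a,
\]
and the remaining algebraic equations are
\begin{equation}\label{eq:alg2}
L-Kp-2\mu n=\rho,\qquad L-Nk-2\mu n=-\rho .
\end{equation}
The natural variables are
\begin{equation}\label{eq:XU}
X=r^2N,\qquad U=r^2p .
\end{equation}
A point of a solution is called \emph{regular} if it lies on the isotropic branch, has $n\ne0$,
and satisfies two conditions:
\begin{enumerate}
\item The trace-free part of $\Pm\Mm$ has an invertible derivative with respect to the
trace-free part of $\Mm$.
\item The four equations~\eqref{eq:alg2} and~\eqref{eq:XU} have a non-zero Jacobian with
respect to $(r,K,N,\mu)$.
\end{enumerate}
By the first condition, the solution stays on the isotropic branch near a regular point.
By the second, $r$, $K$, $N$ and $\mu$ are smooth functions of $(X,U)$ there.

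\emph{In a model with an Einstein limit, every point of weak curvature is regular.}
Indeed, if $\Mm_0$ is the trace-free part of $\Mm$, that of $\Pm\Mm$ is
$2\Mm_0+O(|\Rm||\Mm_0|)$. This forces $\Mm_0=0$ and gives the first condition. Moreover, $n$ is
close to $1$, and $\rho$ is small by Eq.~\eqref{eq:alg2}. In the variables $(\ln r,K,N,\mu)$,
the differentials of the two equations~\eqref{eq:alg2}, together with $\dd X/r^2$ and
$\dd U/r^2$, are close to the independent forms
\[
\dd(N+2\mu),\qquad\dd(K+2\mu),\qquad\dd N,\qquad2\,\dd\ln r+\dd p ,
\]
uniformly in $r$. This gives the second condition.

\begin{result}\label{res:birk}
In any model, an $\mathrm{O}(3)$-symmetric solution with a Maxwell source has an additional
Killing vector near each regular point. This vector also preserves the torsion and the Maxwell
field. If $v\equiv0$, the solution is a torsion-free product of two surfaces of constant
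curvature. Where $v\neq0$, it is
\begin{gather}
g=-\Omega^2(1-X)\,\dd t^2+2\Omega\,\dd t\,\dd s+r^2\vartheta^i\vartheta_i,\label{eq:metric}\\
T^a=\sigma\,\dd s\wedge e^a,\qquad T^i=\frac{r'-1}{r}\,\dd s\wedge e^i,\label{eq:torsol}
\end{gather}
where all coefficients depend on $s$ alone and obey
\begin{equation}\label{eq:ode}
X'=2r\mu,\qquad U'=2rn,\qquad \frac{\Omega'}{\Omega}=\sigma=\frac{k-(rn)'}{rn}.
\end{equation}
Conversely, every solution of Eq.~\eqref{eq:ode} in the regular domain solves the field equations.
\end{result}
The whole problem is thus reduced to the single equation $\dd X/\dd U=\mu/n$ and to quadratures.

To prove this, we use the first equations in~\eqref{eq:diff} and~\eqref{eq:bianchi}. They read
\begin{equation}\label{eq:flow}
\dd X=2r\mu\,v,\qquad \dd U=2rn\,v .
\end{equation}
Hence every function $h(X,U)$ satisfies $\dd h=h'v$, where the prime is the derivative along
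the planar vector field $2r\mu\,\partial_X+2rn\,\partial_U$. The second
equation~\eqref{eq:diff} then gives $De^a=\sigma\,v\wedge e^a$, with $\sigma$ as in
Eq.~\eqref{eq:ode}. It follows that
\[
\dd v=Dv_a\wedge e^a+v_aDe^a=-r\mu\,e_a\wedge e^a+\sigma\,v\wedge v=0 .
\]
So $v=\dd s$ locally. Integration of Eq.~\eqref{eq:flow} along curves shows that $X$ and $U$ are
functions of $s$ which obey Eq.~\eqref{eq:ode}.

Now let $\Omega'=\sigma\Omega$ and $\hat e^a=e^a/\Omega$. Then $D\hat e^a=0$, so $\omega^a{}_b$ is
the Levi-Civita connection of $\hat g=\hat e^a\hat e_a$. Define $\hat s$ by
$\dd\hat s=\dd s/\Omega=v_a\hat e^a$. Equation~\eqref{eq:geom} states that the Hessian of
$\hat s$ is $-r\mu\Omega\,\hat g$. The vector with components $\epsilon^{ab}v_b$ in the hatted
frame therefore has a skew-symmetric derivative. It is a Killing vector of $\hat g$ and
annihilates $s$, so it preserves all the fields.

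If $v\equiv0$, this vector vanishes. In that case $r$ and $K$ are constant and $T^\alpha=0$,
which is the product solution. Where $v\ne0$, we choose a null direction along which $\hat s$
varies, and a Killing parameter $t$ that is constant along it. Since $v^av_a=1-X$, this gives
$\hat g=-(1-X)\dd t^2+2\,\dd t\,\dd\hat s$, and hence Eq.~\eqref{eq:metric}.
Equation~\eqref{eq:torsol} follows from Eq.~\eqref{eq:tors}. The converse is verified in
Appendix~\ref{app:red}. This way of finding the Killing vector is familiar from two-dimensional
gravity with torsion~\cite{mielke}.

\subsection{The Coulomb field at weak curvature}\label{sec:coulomb}

Let $L$ be analytic with an Einstein limit, and let $v\not\equiv0$. At weak curvature,
Eq.~\eqref{eq:alg2} gives $K$ and $\mu$ as analytic functions of $(N,\rho)$, with leading terms
$K=N-2\rho$ and $\mu=\frac12(\rho-N)$. The radius can be used in place of $s$.
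With a dot for $r\,\dd/\dd r$, Eq.~\eqref{eq:ode} becomes $n(\dot N+2N)=\mu(\dot p+2p)$.
Solving for $\dot N$ gives the analytic planar system
\begin{equation}
\dot N=-3N+\rho+\text{higher orders},\qquad\dot\rho=-4\rho .
\end{equation}
By Poincar\'e's theorem~\cite{arnold}, an analytic vector field is analytically equivalent to
its linear part if its eigenvalues are non-resonant and their convex hull excludes zero.
This applies to $-3$ and $-4$. Hence $K$, $N$ and $\mu$ are \emph{convergent} power series in
\[
\xi=M/r^3,\qquad\rho=Q^2/r^4,
\]
where $M$ is a constant of integration. Their linear terms are those of the
Reissner-Nordstr\"om field,
\begin{equation}\label{eq:RN}
K=2\xi-3\rho,\qquad N=2\xi-\rho,\qquad\mu=\rho-\xi .
\end{equation}
We call this two-parameter family the \emph{Coulomb solutions}. Together with the products, it
exhausts the $\mathrm{O}(3)$-symmetric solutions of weak curvature.

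The leading torsion is determined by Eq.~\eqref{eq:L2}. We drop the Euler term. On the
isotropic branch, $S_{\alpha\beta}S^{\alpha\beta}=(K-N)^2$, and $R$ has no linear term in
$(\xi,\rho)$. Up to $O(r^{-6})$ we therefore have $p=1-2\ell\rho$, $k=1+2\ell\rho$, $n=1$, and
$\dd s/\dd r=(p+\frac12\dot p)/n=1+2\ell\rho$. Equations~\eqref{eq:torsol}
and~\eqref{eq:ode} yield
\begin{equation}\label{eq:lead}
T^a=\Big[\frac{4\ell Q^2}{r^5}+O(r^{-7})\Big]\dd r\wedge e^a,\qquad
T^i=\Big[-\frac{2\ell Q^2}{r^5}+O(r^{-7})\Big]\dd r\wedge e^i .
\end{equation}
We normalize $\Omega\to1$ at infinity. The metric is then asymptotically flat, with mass $M$.

The family contains black holes. Fix $|Q|/M<1$ and let $M$ be large. Then $\xi$ and $\rho$ are
$O(M^{-2})$ for all $r\ge M$, so the series converge there. The function $1-X$ differs from
$1-2M/r+Q^2/r^2$ by $O(M^{-2})$, and the same holds for their derivatives with respect to $r/M$.
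Thus $1-X$ has a simple zero near $M+\sqrt{M^2-Q^2}$. The fields~\eqref{eq:metric}
and~\eqref{eq:torsol} are analytic across this horizon.

\subsection{Criterion for the generation of torsion}

Equation~\eqref{eq:lead} shows that $\ell=0$ is necessary for a torsion-free charged solution.
It is the first of infinitely many conditions, all of which can be stated at once.

\begin{result}\label{res:crit}
Let $L$ be analytic with an Einstein limit. If its restriction to the isotropic branch has
the form
\begin{equation}\label{eq:crit}
L=\tfrac12R+cE+R^2J(K,N,\mu)
\end{equation}
with a constant $c$ and an analytic function $J$, then every Coulomb solution is the
Reissner-Nordstr\"om field with zero torsion. In every other model, the Coulomb solution with
$Q\neq0$ has non-zero torsion, except for at most finitely many values of $M/|Q|^{3/2}$.
For $\ell\ne0$ there is no exceptional value.
\end{result}
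The proof is given in Appendix~\ref{app:crit}. The models $L=f(R)$ satisfy
Eq.~\eqref{eq:crit}, whereas a generic model does not. Note that the metric is not prescribed
in advance. In particular, no analytic model can deform the Reissner-Nordstr\"om family without
generating torsion.

\subsection{Example: the Riemann-squared Hamiltonian}

The quadratic Hamiltonian of Ref.~\cite{I}, with an optional constant term, corresponds to
\begin{equation}\label{eq:ccgg}
L=\tfrac12R-\Lambda+\tfrac18\ell\,R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta},
\qquad\ell\neq0 .
\end{equation}
We assume $Q\ne0$ and $\lambda=1+\frac23\ell\Lambda\neq0$. In this case \emph{no assumption on
regularity or on the size of the curvature is needed}.

Write $\Mm=\mu\one+\hat\Mm+b\,\epsilon$, with $\hat\Mm$ symmetric and trace-free.
Subtracting $\frac18\ell E=\ell(KN+2\det\Mm)$ leaves
\[
L=K+N+4\mu-\Lambda+\tfrac12\ell(K-N)^2+2\ell\tr\hat\Mm^2,\qquad\Pm=2\cdot\one+4\ell\hat\Mm .
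\]
Equations~\eqref{eq:alg} then give $b=0$ and
\begin{equation}\label{eq:algq}
(1+2\ell\mu)\hat\Mm=0,\qquad K+N+4\mu=2\Lambda,\qquad(N-K)\,[1+\ell(K+N)]=2\rho .
\end{equation}
Suppose that $\hat\Mm\ne0$ on an open set. There $\mu=-1/(2\ell)$, $y^a=-2\ell x^a$, and
$v\not\equiv0$. Comparison of Eqs.~\eqref{eq:diff} and~\eqref{eq:bianchi} gives $k=-2\ell K$,
that is, $\ell(K+N)=-1$. This contradicts the last equation~\eqref{eq:algq}. So every solution
lies on the isotropic branch, with $n=1$.

The function $Z=U+2\ell X=r^2[1+\ell(K+N)]$ has no zero, and Eq.~\eqref{eq:algq} is solved by
\begin{equation}
r^2=U+\frac{2\ell Q^2}{Z},\qquad\mu=\frac{1+2\ell\Lambda-Z/r^2}{4\ell}.
\end{equation}
Thus $r$, $K$, $N$ and $\mu$ are smooth functions of $(X,U)$, which is all that the proof of
Result~\ref{res:birk} requires. The equation $\dd X/\dd U=\mu$ becomes
\begin{equation}\label{eq:abel}
\frac{\dd Z}{\dd U}=\frac{3\lambda}{2}-\frac{Z^2}{2\,(UZ+2\ell Q^2)} .
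\end{equation}
With $\dd s=\dd U/(2r)$, the exact torsion is
\begin{equation}
T^a=\frac{\ell Q^2}{r^2}\Big(\frac{\dd U}{r^2Z}+\frac{\dd Z}{Z^2}\Big)\wedge e^a,\qquad
T^i=-\frac{\ell Q^2}{r^2Z^2}\,\dd Z\wedge e^i .
\end{equation}
If the torsion vanishes on an open set, then $Z$ is constant there. Equation~\eqref{eq:abel}
then makes $U$ constant, so $v=0$. Hence \emph{every charged $\mathrm{O}(3)$-symmetric solution
of the model~\eqref{eq:ccgg}, other than a product, carries torsion}.

\section{Systems without spherical symmetry}\label{sec:nosym}

\subsection{Torsion-free field equations}

We now ask which solutions can be torsion-free at all. Consider first the general quadratic
model $L=\frac12R-\Lambda+L_2$. For zero torsion, and without the Euler term,
\[
P^{\alpha\beta\gamma\delta}=\big(\tfrac12+2\zeta R\big)\,g^{\alpha[\gamma}g^{\delta]\beta}
+\tfrac12\ell\,\big(g^{\alpha[\gamma}S^{\delta]\beta}-g^{\beta[\gamma}S^{\delta]\alpha}\big).
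\]
Variation of the connection gives
$2\nabla_\delta P^{\alpha\beta\gamma\delta}=f^{\gamma[\alpha}a^{\beta]}$, where the right-hand
side is present only for the Proca field. This equation and Eq.~\eqref{eq:em} take the form
(cf.\ Refs.~\cite{borunda,obukhovhehl})
\begin{gather}
\nabla_\beta C_{\alpha\gamma}-\nabla_\alpha C_{\beta\gamma}
=f_{\gamma\alpha}a_\beta-f_{\gamma\beta}a_\alpha,\qquad
C_{\alpha\beta}=\ell R_{\alpha\beta}+4\zeta R\,g_{\alpha\beta},\label{eq:codazzi}\\
\big[1+(\tfrac16\ell+4\zeta)R\big]S_{\alpha\beta}
+\ell\,W_{\alpha\gamma\beta\delta}S^{\gamma\delta}
-(\tfrac14R-\Lambda)\,g_{\alpha\beta}=\theta_{\alpha\beta}.\label{eq:einst}
\end{gather}
In these two equations $R_{\alpha\beta}$ denotes the Ricci tensor.

\subsection{Example 1: Maxwell system}

Put $\lambda=1+(\frac23\ell+16\zeta)\Lambda$. We regard the Weyl tensor as the operator
$Y_{\alpha\beta}\mapsto\frac12W_{\alpha\beta}{}^{\gamma\delta}Y_{\gamma\delta}$ on complex
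two-forms.

\begin{result}\label{res:rigid}
Take a torsion-free solution of a quadratic model with $\ell\ne0$ and a source-free Maxwell
field $F$, in a region where $-\lambda/(2\ell)$ is not an eigenvalue of the Weyl tensor.
Where $F$ is non-null, it is covariantly constant, and the metric is locally a product of two
surfaces of constant curvature. On any open set where $F$ is null and non-zero, the metric
is of Kundt type.
\end{result}

The trace of Eq.~\eqref{eq:einst} gives $R=4\Lambda$. Equation~\eqref{eq:codazzi} then says
that $\nabla_{[\alpha}S_{\beta]\gamma}=0$. A further antisymmetrized derivative gives the known
integrability condition
$R_{[\delta\alpha|\gamma|}{}^{\epsilon}S_{\beta]\epsilon}=0$~\cite{bourguignon}.
The Ricci terms cancel in it, and its dual is
$({*W})_{\alpha\gamma\beta\delta}S^{\gamma\delta}=0$.

As in the vacuum problem~\cite{debney}, we decompose into self-dual and anti-self-dual parts.
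Let $\Phi_{ABA'B'}$ be the spinor form of $S$, and let $\Psi$ be the self-dual Weyl operator,
acting on the pair $AB$. The tensor $W_{\alpha\gamma\beta\delta}S^{\gamma\delta}$ corresponds to
$\Psi\Phi+\overline{\Psi\Phi}$, and the integrability condition says that these two terms are
equal. With a suitably normalized Maxwell spinor $\varphi_{AB}$, Eq.~\eqref{eq:einst} becomes
\[
\big[(\lambda+2\ell\Psi)\Phi\big]_{ABA'B'}=\varphi_{AB}\,\bar\varphi_{A'B'} .
\]
The operator on the left is invertible by assumption. So
$\Phi_{ABA'B'}=\chi_{AB}\bar\varphi_{A'B'}$ for some $\chi\ne0$. Since $S$ is real,
$\chi=\nu\varphi$ with a real function $\nu$.

The curl and the divergence of $S$ both vanish, which means $\nabla^{AA'}\Phi_{ABB'C'}=0$.
By Maxwell's equation $\nabla^{AA'}\varphi_{AB}=0$, this reduces to
\[
\varphi_{AB}\,\nabla^{AA'}\big(\nu\,\bar\varphi_{B'C'}\big)=0 .
\]
For non-null $F$ the matrix $\varphi_{AB}$ is invertible, so $\nu\bar\varphi$ is covariantly
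constant. Maxwell's equation for $\bar\varphi$ then gives $\dd\nu=0$. The two principal planes
of $F$ are therefore parallel, and the metric is locally a product. Both factors have constant
curvature because $R$ is constant.

For null $F$ we have $S_{\alpha\beta}=\pm u_\alpha u_\beta$ with a null covector $u$.
Contract $\nabla_\gamma S_{\alpha\beta}=\nabla_\alpha S_{\gamma\beta}$ with any two vectors
$z_1^\gamma$ and $z_2^\beta$ orthogonal to $u$. This gives
$z_1^\gamma z_2^\beta\nabla_\gamma u_\beta=0$. Thus $u$ is geodesic and has no expansion, shear
or twist, which is the Kundt property. This proves Result~\ref{res:rigid}.

For isolated charges the conclusion extends to \emph{every} analytic model with an Einstein
limit and $\ell\neq0$. At weak curvature, the higher terms of $L$ change
Eq.~\eqref{eq:codazzi} by $O(|\Rm||\nabla\Rm|)$. By Eq.~\eqref{eq:em}, the derivatives of the
Einstein tensor and of $\theta$ agree to the same accuracy. Since $\theta$ is trace-free, zero
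torsion requires
\begin{equation}
\big|\ell\,\nabla_{[\alpha}\theta_{\beta]\gamma}\big|\le\mathrm{const}\cdot|\Rm||\nabla\Rm| .
\end{equation}
Suppose that the spacetime is asymptotically flat, with $|\Rm|=O(r^{-3})$ and
$|\nabla\Rm|=O(r^{-4})$, and that $F$ and $\nabla F$ have the Coulomb form to leading order.
The right-hand side is $O(r^{-7})$, whereas
$\nabla_r\theta_{00}-\nabla_0\theta_{r0}\sim-4Q^2/r^5$. So such a solution has torsion whenever
$Q\neq0$, whether or not it rotates.

\subsection{Example 2: Klein-Gordon system}

\begin{result}\label{res:kg}
Take the $\mathrm{U}(1)$ system with $m>0$ and any charge, in a quadratic model with $\Lambda=0$
and $\ell+24\zeta\ne0$. Suppose that a torsion-free solution has a stationary, asymptotically
flat metric and a stationary $|\phi|$, and that $\phi$ and $\nabla\phi$ tend to zero at infinity.
Then $\phi=0$ throughout the connected region around infinity in which the Killing vector is
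timelike.
\end{result}

The trace of Eq.~\eqref{eq:codazzi} is $(\ell+24\zeta)\nabla_\alpha R=0$. The trace of
Eq.~\eqref{eq:einst} is $R=2|\nabla\phi|^2+4m^2|\phi|^2$. So this quantity is constant, and it
vanishes because of the decay. For $h=|\phi|^2$, the Klein-Gordon equation gives
\[
\Box h=2|\nabla\phi|^2+2m^2h=-2m^2h .
\]
On stationary functions, $\Box$ is an elliptic operator in divergence form.

Suppose that $h>0$ on a closed ball. Multiply the equation by the first Dirichlet eigenfunction
of $-\Box$ and integrate by parts. This shows that the first eigenvalue is at least $2m^2$.
On a large and distant ball, however, that eigenvalue is arbitrarily small. Hence $h$ has a zero.
Since $h\ge0$ and $\Box h\le0$, the strong maximum principle gives $h\equiv0$.
In these models, a boson star therefore cannot be torsion-free.

\subsection{Example 3: Proca system}

Here one may ask whether the curvature terms in Eq.~\eqref{eq:codazzi} can balance the spin,
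so that the torsion vanishes after all. The left-hand side has no totally skew-symmetric part.
Zero torsion in a quadratic model thus requires $a\wedge\dd a=0$. In any analytic model with an
Einstein limit, it requires
\[
|a\wedge\dd a|\le\mathrm{const}\cdot|\Rm||\nabla\Rm|
\]
at weak curvature. A Proca field that violates this condition generates torsion, as expected
in Ref.~\cite{II}.

\section{Conclusions}\label{sec:conclusions}

Birkhoff's theorem is a general property of the canonical gauge theory of gravity. On the
regular branch it holds for every free Hamiltonian, with or without charge, and the solution
follows from one first-order equation. The source tensors are those identified in
Ref.~\cite{II}, but the statements on torsion have to be replaced as follows:
\begin{enumerate}
\item The Maxwell field does in general generate torsion. Among the analytic models with an
Einstein limit, the Coulomb solutions are all torsion-free if and only if Eq.~\eqref{eq:crit}
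holds. For $\ell\ne0$ the torsion falls off as $\ell Q^2/r^5$.
\item A massive scalar field also generates torsion. In generic quadratic models, no stationary
isolated configuration avoids it.
\item A Proca field with $a\wedge\dd a\ne0$ generates torsion in every quadratic model.
\end{enumerate}

The limits of these results should be noted. Result~\ref{res:birk} uses reflection symmetry
and, apart from the model~\eqref{eq:ccgg}, leaves non-regular solutions open.
Result~\ref{res:rigid} does not cover regions where the Weyl tensor has the critical
eigenvalue. Lagrangians that violate parity or contain the torsion explicitly lie outside the
class considered, and Birkhoff's theorem can fail for them~\cite{obukhov,bahamonde}.
We make no claim about stability.

\appendix
\section{Derivation of the reduced field equations}\label{app:red}

The structure equations give
\[
R^i{}_a=Dv_a\wedge\vartheta^i,\qquad R^{ij}=(1-v^av_a)\,\vartheta^i\wedge\vartheta^j,\qquad
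R^a{}_b=\dd\omega^a{}_b ,
\]
which are Eqs.~\eqref{eq:curv} and~\eqref{eq:geom}. The second identity~\eqref{eq:bianchi} is
$DDv^a=R^a{}_b\,v^b$.

As a covariant function of $\Rm$, the tensor $P$ is invariant under the group $\mathrm{O}(2)$
acting on the indices $i,j$. Its independent components are therefore
\[
P_{ab}{}^{cd}=\tfrac14p\,\delta^{cd}_{ab},\qquad
P_{ij}{}^{lm}=\tfrac14k\,\delta^{lm}_{ij},\qquad
P_{ai}{}^{bj}=\tfrac18\Pm^b{}_a\,\delta^j_i .
\]
The factors follow from $\delta L=p\,\delta K+k\,\delta N+\tr(\Pm\,\delta\Mm)$.
The first term of Eq.~\eqref{eq:em} has the blocks $Kp\,\one+\Pm\Mm$ and
$[Nk+\frac12\tr(\Pm\Mm)]\,\delta^i_j$, and no mixed components. This gives Eq.~\eqref{eq:alg}.

Equation~\eqref{eq:B} yields
\[
B^{ab}=k\,e^a\wedge e^b,\qquad B^{ij}=r^2p\,\vartheta^i\wedge\vartheta^j,\qquad
B^{ai}=y^a\wedge\vartheta^i .
\]
With the full connection one finds $DB^{ab}\equiv0$ and
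\[
DB^{ij}=\big[\dd(r^2p)-2v_ay^a\big]\wedge\vartheta^i\wedge\vartheta^j,\qquad
DB^{ai}=\big[Dy^a-k\,v\wedge e^a\big]\wedge\vartheta^i .
\]
This gives Eq.~\eqref{eq:diff}.

For the converse part of Result~\ref{res:birk}, take a solution of Eq.~\eqref{eq:ode}, and put
$x=r\mu$ and $y=rn$. Define $g$ by Eq.~\eqref{eq:metric}, let $\omega^a{}_b$ be the Levi-Civita
connection of $\hat g$, and set $v=\dd s$. Then $v^av_a=1-X$, $Dv^a=-\frac12X'e^a=-x\,e^a$, and
$De^a=\sigma\,v\wedge e^a$. So Eqs.~\eqref{eq:geom} and~\eqref{eq:diff} hold.

By Eq.~\eqref{eq:bianchi}, the curvature of $\omega^a{}_b$ is $x'+\sigma x$. It remains to show
that this equals the function $K$ obtained from Eq.~\eqref{eq:alg2}. The first
equation~\eqref{eq:alg2} can be written as
\[
r^2L\big(K,X/r^2,x/r\big)-KU-2xy=Q^2/r^2 .
\]
We differentiate it with respect to $s$. The terms in $K'$ cancel because $U=r^2p$, and those
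in $r'$ cancel by the second equation~\eqref{eq:alg2}. What remains is
\[
kX'-KU'+2yx'-2xy'=0 .
\]
With $X'=2x$ and $U'=2y$, this is $K=x'+x(k-y')/y=x'+\sigma x$, as required.

\section{Proof of the criterion~(\ref{eq:crit})}\label{app:crit}

On the isotropic branch, $\frac12R=K+N+4\mu$ and $E=8(KN+2\mu^2)$. We subtract the Euler term
from Eq.~\eqref{eq:L2} and expand $L=\frac12R+\sum_{j\geq2}L_j$ in homogeneous polynomials of
$(K,N,\mu)$. The sum of the two equations~\eqref{eq:alg2} is
\begin{equation}\label{eq:trace}
\tfrac12R=\sum_{j\ge3}(j-2)L_j .
\end{equation}
If Eq.~\eqref{eq:crit} holds, then Eq.~\eqref{eq:trace} forces $R=0$ at weak curvature.
Consequently $p=k=n=1$ and $L=0$, and all equations are those of Einstein-Maxwell theory.
This proves the first assertion.

Now suppose that Eq.~\eqref{eq:crit} fails. Then there is a smallest degree $d\ge2$ for which
$L_d$ is not divisible by $R^2$. By Eqs.~\eqref{eq:torsol} and~\eqref{eq:ode}, a Coulomb
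solution is torsion-free precisely if the two functions
\[
t_1=p+\tfrac12\dot p-n,\qquad t_2=n+\dot n-k
\]
vanish. Both are convergent series in $(\xi,\rho)$. We assume that both series are identically
zero and derive a contradiction.

By Eq.~\eqref{eq:trace}, $R$ is of order at least $d$ in $(\xi,\rho)$. The gradients of the
$L_j$ with $2\le j<d$ contain a factor $R$, so they are of order at least $d$ as well. Hence
\[
(p,n,k)=(1,1,1)+(p_d,n_d,k_d)+\text{terms of order}\ge d .
\]
Here $p_d$, $4n_d$ and $k_d$ are the derivatives of $L_d$ with respect to $K$, $\mu$ and $N$,
evaluated at the values~\eqref{eq:RN}. These values fill the plane $R=0$. Write
\[
p_d=\sum_{j=0}^{d-1}c_j\,\xi^{d-1-j}\rho^{\,j}.
\]
The $j$-th monomial is proportional to $r^{-w_j}$, with $w_j=3(d-1)+j$. The equations
$t_1=t_2=0$ show that its coefficients in $n_d$ and $k_d$ are
\[
(1-\tfrac12w_j)\,c_j\qquad\text{and}\qquad(1-w_j)(1-\tfrac12w_j)\,c_j .
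\]
On the plane $R=0$, the chain rule therefore gives
\begin{align*}
\partial_\xi L_d&=2p_d+2k_d-4n_d=\sum_jw_j(w_j-1)\,c_j\,\xi^{d-1-j}\rho^{\,j},\\
\partial_\rho L_d&=-3p_d-k_d+4n_d=-\tfrac12\sum_jw_j(w_j+1)\,c_j\,\xi^{d-1-j}\rho^{\,j}.
\end{align*}
The mixed derivatives must agree. Since $w_{j+1}=w_j+1$, this requires
\begin{equation}\label{eq:rec}
(j+1)\,c_{j+1}=-\tfrac12(d-1-j)\,c_j .
\end{equation}

It remains to show that $c_0=0$. For $d=2$ this is immediate, since
$p_2=\ell(K-N)=-2\ell\rho$. For $d\ge3$ we use Lorentz invariance. Every invariant polynomial of
$\Rm$ is a linear combination of complete contractions with the metric~\cite{weyl}.
On the isotropic branch, $\Rm$ is built from the projectors onto the $01$-plane and the
$23$-plane. Both have trace $2$, so every contraction is symmetric under their exchange.
This means $L_d(K,N,\mu)=L_d(N,K,\mu)$. At $\rho=0$ we have $K=N$, and hence $p_d=k_d$.
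The last equation reads $w_0(w_0-3)\,c_0=0$, and $w_0\ge6$ gives $c_0=0$.

By Eq.~\eqref{eq:rec}, all $c_j$ vanish. So the gradient of $L_d$ vanishes on the plane $R=0$,
and by homogeneity so does $L_d$. Then $R^2$ divides $L_d$, contrary to the choice of $d$.

One of the series $t_1$, $t_2$ is therefore non-zero. We arrange it in powers of $1/r$.
The coefficient of $r^{-w}$ is a linear combination of the monomials $M^iQ^{2j}$ with
$3i+4j=w$. It thus equals $|Q|^{w/2}$ times a polynomial in $M/|Q|^{3/2}$. At least one of these
polynomials is non-zero, and a torsion-free solution must correspond to one of its finitely
many roots. For $\ell\ne0$, Eq.~\eqref{eq:lead} excludes all such solutions with $Q\neq0$.
This completes the proof.

\end{document}
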